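\documentclass[12pt]{amsart}
\usepackage{amssymb}

\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OL}{\mathcal{O}_{L}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\OF}{\mathcal{O}_{F}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakb}{\mathfrak{b}}
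\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\title[Splitting theorems in arbitrary degree]
{Splitting theorems for normal integral bases \\ in Galois towers of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R33; Secondary 11R18}
\keywords{normal integral basis, resolvend, central extension}

\begin{document}

\begin{abstract}
Greither and Johnston proved that, in an abelian tower $\Q\subset K\subset L$ of odd degree satisfying a condition at $3$, a normal integral basis for $L/K$ can only arise by base change from $\Q$. We treat towers of any degree in which $K$ is a totally real or CM Galois extension of a totally real field and $L/K$ is central. A normal integral basis then forces the tower to split up to an extension of exponent $2$, and this is best possible for every group $\Gal(L/K)$. Over $\Q$ we obtain a necessary and sufficient condition in all degrees, and the exact order of the Galois module class when $[L:K]$ is odd.
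\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An abelian extension of number fields $L/K$ with group $G$ has a \emph{normal integral basis} (NIB) when $\OL\cong\OK[G]$ as $\OK[G]$-modules. Tameness is necessary for this, and by the Hilbert--Speiser Theorem it is sufficient over $\Q$. Call a tower $k\subset K\subset L$ \emph{arithmetically split} if $L=L'K$, where $L'/k$ and $K/k$ are linearly disjoint and have coprime discriminants. If $L/K$ is tame and $L/K/\Q$ is arithmetically split, then $L/K$ inherits an NIB from $L'/\Q$. Two earlier results go in the opposite direction. We quote the first for totally real $K$ only.

\begin{theorem}[Brinkhuis \cite{Bri83}; see {\cite[Theorem 1.1]{GJ}}]\label{brinkhuis}
Let $k\subset K\subset L$ with $K$ and $L$ Galois over $k$ and $K$ totally real. If $L/K$ is abelian of odd degree and has an NIB, then $\Gal(L/K)$ has a complement in $\Gal(L/k)$.
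\end{theorem}

\begin{theorem}[Greither--Johnston {\cite[Theorem 5.5]{GJ}}]\label{gj}
Let $L/\Q$ be abelian of odd degree and let $K$ be a subfield over which $L$ is tame. If $3$ divides $[L:K]$, assume that $L(\zeta_{3^\infty})$ contains $\zeta_q$ for no prime $q$ dividing $[K:\Q]$. Then an NIB for $L/K$ exists exactly when $L/K/\Q$ is arithmetically split.
\end{theorem}

This equivalence fails for some quadratic extensions $L/K$ (see \cite[Remark 5.4]{GJ}). Our purpose is to find what is true without any parity condition, and without assuming that the tower is abelian or that it starts at $\Q$.

We call $L/K$ \emph{central over $k$} if $K$ and $L$ are Galois over $k$ and $G$ lies in the centre of $\Gal(L/k)$. Put $G[2]=\{g\in G:g^2=1\}$. For $K$ totally real or CM, let $\lambda\mapsto\bar\lambda$ be the involution of $\OK[G]$ that conjugates coefficients and inverts group elements. A \emph{real structure} on an $\OK[G]$-module is an additive map $\tau$ of the module to itself with $\tau^2=1$ and $\tau(\lambda x)=\bar\lambda\tau(x)$. Every free module has one. Over $\Q$ our main result is as follows. Its hypotheses hold for every tame $L/K$ with $L/\Q$ abelian.

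\begin{theorem}\label{main}
Let $K$ be totally real or CM, and let $L/K$ be tame and central over $\Q$, with group $G$.
\begin{enumerate}
\item The tower $L^{G[2]}/K/\Q$ is arithmetically split if and only if $\OL$ has a real structure. In particular, it is arithmetically split if $L/K$ has an NIB.
\item If $[L:K]$ is odd, then $L/K$ has an NIB if and only if $L/K/\Q$ is arithmetically split.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{splitting}. There we show that a real structure forces the splitting in (a) over any totally real base field, and we obtain restrictions on non-central towers which refine Theorem \ref{brinkhuis} (Theorem \ref{general}). We then complete (a) to a necessary and sufficient condition for an NIB in every degree (Theorem \ref{criterion}). The additional condition concerns a multiquadratic extension of $K$. When $G$ has no element of order $4$, it is the vanishing of explicit ray classes of $K$; for other $G$ it is less explicit. Examples show that $G[2]$ can never be replaced by a smaller subgroup, and that in even degree no criterion in terms of ramification alone is possible.

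In Section \ref{weak} we weaken the hypotheses of the non-existence theorem \cite[Theorem 4.2]{GJ} for weak normal integral bases; over $\Q$ they disappear. In Section \ref{order} we compute the order of the class of $\OL$ in $\Pic(\OK[G])$.

The idea of dividing a resolvend by its complex conjugate, so that units become roots of unity, is due to Brinkhuis \cite{Bri83,Bri87,Bri92}. Obstructions coming from a prime ramified in both layers were found under more restrictive hypotheses in \cite{Bri87,Cou,GJ}; see also \cite{Gre,Kaw}. Our formalism of resolvends is McCulloh's \cite{McC}. What we add is a local study of the cocycle defined by Brinkhuis's quotient, on the whole inertia group of the bottom field. This is carried out in Section \ref{cocycle}.

\section{Preliminaries}\label{prelim}

Number fields are taken inside $\Qb\subset\C$. We write $\Zb$ for the ring of algebraic integers, $c$ for complex conjugation and $\Omega_F$ for $\Gal(\Qb/F)$. Homomorphisms and cocycles on Galois groups are continuous, and ramification refers to finite primes only. The letter $v$ denotes a finite place of $\Qb$, with residue characteristic $p$ and valuation ring $\Zb_v\subset\Qb$. Let $I_v(F)\subset\Omega_F$ be its inertia group, $v_F$ the valuation with $v_F(F^\times)=\Z$, and $e_v(K/F)$ the ramification index. For $x\in\Q/\Z$, let $\{x\}$ be its representative in $[0,1)$ and put
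\[ f(x)=\{x\}-\{-x\}. \]
Thus $f(0)=0$, and $f(x)=2\{x\}-1$ for $x\ne0$.

Let $\theta$ be a character of $I_v(F)$ of finite order prime to $p$. Its values lie in the inertia field. By Hilbert 90 there is $y\in\Qb^\times$ with $\sigma y=\theta(\sigma)y$ for all $\sigma\in I_v(F)$, unique up to a factor from the inertia field. Put
\[ a_{v,F}(\theta)=v_F(y) \bmod \Z. \]
The map $a_{v,F}$ is a homomorphism to $\Q/\Z$. It is injective: if $y$ is a unit at $v$, then the values of $\theta$ reduce to $1$ and so equal $1$. For a finite extension $K/F$ we have
\begin{equation}\label{restrict}
a_{v,K}(\theta|_{I_v(K)})=e_v(K/F)\,a_{v,F}(\theta).
\end{equation}
Restrictions to inertia groups will be omitted from the notation.

Let $G$ be a finite abelian group, $\widehat G$ its character group and $G^2$ its subgroup of squares. Characters and homomorphisms of $G$ are extended $\Qb$-linearly to $\Qb[G]$, on which $\Omega_\Q$ acts through the coefficients. A \emph{lattice over $F$} is a module $P=x\mathfrak A$, where $x\in\Qb[G]^\times$ and $\mathfrak A$ is an invertible fractional ideal of $\OF[G]$. Lattices form a group under multiplication, and $P\mapsto[P]\in\Pic(\OF[G])$ is a homomorphism. Put $P_v=\Zb_vP$. Since $P\otimes\Z_{(p)}$ is free, $P_v$ is generated over $\Zb_v[G]$ by a unit of $\Qb[G]$. Comparing such generators shows that two lattices $P,P'$ with the same $F$-span are equal if $P_v=P'_v$ for all $v$.

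For $\phi\in\Hom(\Omega_F,G)$, define
\begin{gather*}
V(\phi)=\{x\in\Qb[G]:\sigma x=x\phi(\sigma)\text{ for all }\sigma\in\Omega_F\},\\
R(\phi)=V(\phi)\cap\Zb[G].
\end{gather*}
These are the resolvends of the Galois algebra attached to $\phi$ and of its ring of integers, and $V(\phi)$ is generated over $F[G]$ by a unit of $\Qb[G]$ (see \cite[\S\S1--2]{McC}). In particular, if $\phi$ is the projection onto $G=\Gal(L/F)$, then $\alpha\mapsto\sum_g g(\alpha)g^{-1}$ is an isomorphism $\OL\to R(\phi)$. We call $\phi$ \emph{tame} if $\phi(I_v(F))$ has order prime to $p$ for every $v$. In that case $R(\phi)$ is a lattice, by Noether's theorem. We abbreviate $\phi|_{\Omega_K}$ to $\phi|_K$.

The next lemma is the standard factorization of tame resolvends (compare \cite[Theorem 26]{Fro} and \cite[\S5]{McC}).

\begin{lemma}\label{local}
Let $\phi\in\Hom(\Omega_F,G)$ be tame and let $C=\phi(I_v(F))$. For $\theta\in\widehat C$, let $\mathbf e_\theta\in\Qb[C]$ be the corresponding idempotent, and choose $y_\theta\in\Qb$ with $v_F(y_\theta)=\{a_{v,F}(\theta\phi)\}$. Then $R(\phi)_v$ is generated by $\sum_\theta y_\theta\mathbf e_\theta$.
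\end{lemma}

\begin{proof}
Let $A$ be the valuation ring of the inertia field; it contains the coefficients of the $\mathbf e_\theta$. Integral closure commutes with strict henselization, so $AR(\phi)$ is the set of $x\in\Zb_v[G]$ with $\sigma x=x\phi(\sigma)$ for $\sigma\in I_v(F)$. An element of $\mathbf e_\theta\Zb_v[G]$ satisfies this condition exactly when $I_v(F)$ acts on each of its coefficients through $\theta\phi$. The elements of $\Zb_v$ with this property form a module $Ay$ with $v_F(y)=\{a_{v,F}(\theta\phi)\}$. Hence $\mathbf e_\theta AR(\phi)=y\mathbf e_\theta A[G]$, and $y/y_\theta\in\Zb_v^\times$.
\end{proof}

\begin{corollary}\label{rules}
Let $\phi,\phi'\in\Hom(\Omega_F,G)$ be tame.
\begin{enumerate}
\item If $r$ generates $R(\phi)_v$, then $v_F(\chi(r))=\{a_{v,F}(\chi\phi)\}$ for all $\chi\in\widehat G$.
\item For a homomorphism $\pi:G\to G'$ we have $R(\pi\phi)=\OF[G']\,\pi(R(\phi))$.
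\item If no place is ramified for both $\phi$ and $\phi'$, then $R(\phi\phi')=R(\phi)R(\phi')$.
\item If $K/F$ is unramified wherever $\phi$ is ramified, then $R(\phi|_K)=\OK R(\phi)$.
\item If $F=\Q$, then $R(\phi)$ is free.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate. In (b), (c) and (d) the two sides have the same span, and they agree at every $v$ by Lemma \ref{local}. Part (e) follows from (b) and the Hilbert--Speiser Theorem.
\end{proof}

For $x=\sum x_gg\in\Qb[G]$ put $\bar x=\sum c(x_g)g^{-1}$, so that $\chi(\bar x)=c(\chi(x))$ for $\chi\in\widehat G$. In the rest of this section $K$ is totally real or CM, and $\mu_K$ is its group of roots of unity. The following fact is well known; compare Lenstra's result in \cite[p.~159]{Bri87}.

\begin{lemma}\label{unitary}
If $u\in\OK[G]$ and $u\bar u=1$, then $u\in\mu_KG$.
\end{lemma}

\begin{proof}
The coefficients of $u$ satisfy $\sum_g|u_g|^2=1$ in every complex embedding of $K$. A nonzero algebraic integer has a conjugate of absolute value at least $1$, so only one coefficient is nonzero. It is a root of unity by Kronecker's theorem.
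\end{proof}

\begin{lemma}\label{real}
Let $\phi\in\Hom(\Omega_K,G)$ satisfy $\phi(c\sigma c)=\phi(\sigma)$ for all $\sigma$. Then $\overline{R(\phi)}=R(\phi^{-1})$. A lattice $P\subset V(\phi)$ has a real structure if and only if there is $w\in V(\phi^2)$ with $w\bar w=1$ and $w\bar P=P$.
\end{lemma}

\begin{proof}
For $x\in V(\phi)$ we have $\sigma\bar x=\overline{(c\sigma c)x}=\bar x\phi(\sigma)^{-1}$. Thus $\overline{V(\phi)}=V(\phi^{-1})$, which gives the first claim. Every $K[G]$-linear map $V(\phi^{-1})\to V(\phi)$ is multiplication by an element of $V(\phi^2)$. So the semilinear bijections of $P$ are the maps $x\mapsto w\bar x$ with $w\in V(\phi^2)$ and $w\bar P=P$. The square of such a map is multiplication by $w\bar w$.
\end{proof}

\section{Constructing a cocycle}\label{cocycle}

Throughout this section, $k$ is totally real, $K/k$ is Galois, and $K$ is totally real or CM. Thus $c\in\Omega_k$, and its image in $\Gal(K/k)$ is central. Suppose that $\Gal(K/k)$ acts on $G$ by automorphisms, with $c$ acting trivially. For $\gamma\in\Omega_k$ and $\chi\in\widehat G$, put
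\[ \gamma*\sum x_gg=\sum\gamma(x_g)\,{}^\gamma g
\qquad\text{and}\qquad \chi^\gamma(g)=\chi({}^\gamma g). \]
Note that $\overline{\gamma*x}=(c\gamma c)*\bar x$. We call $\phi\in\Hom(\Omega_K,G)$ \emph{equivariant} if $\phi(\gamma\sigma\gamma^{-1})={}^\gamma\phi(\sigma)$ for all $\gamma\in\Omega_k$ and $\sigma\in\Omega_K$. Then $\gamma*R(\phi)=R(\phi)$, and Lemma \ref{real} applies to $\phi$.

\begin{prop}\label{descent}
Let $\phi_1,\dots,\phi_s$ be tame and equivariant, and let $n_1,\dots,n_s$ be integers. Put $\phi=\prod\phi_i^{n_i}$ and $P=\prod R(\phi_i)^{n_i}$, and suppose that $P$ has a real structure. Then there are $w\in\Qb[G]^\times$ and a $1$-cocycle $h:\Omega_k\to G^2$ such that
\[ w\bar P=P,\qquad h|_K=\phi^2,\qquad \gamma*w=wh(\gamma)\quad(\gamma\in\Omega_k). \]
For every place $v$ and every $\chi\in\widehat G$ of order prime to $p$, they satisfy
\begin{align}
v_K(\chi(w))&=\textstyle\sum_i n_i f(a_{v,K}(\chi\phi_i)),\label{val}\\
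\gamma(\chi^\gamma(w))&=\chi(w)\,\chi(h(\gamma))\qquad(\gamma\in I_v(k)).\label{act}
\end{align}
\end{prop}

\begin{proof}
(1) Take $w$ as in Lemma \ref{real}, and let $\pi:G\to G/G^2$ be the projection. Since $\pi\phi_i=\pi\phi_i^{-1}$, Corollary \ref{rules}(b) gives $\pi(P)=\pi(\bar P)$. Hence $\pi(w)$ is a unit of $\OK[G/G^2]$. By Lemma \ref{unitary} it equals $\zeta\pi(g)$ with $\zeta\in\mu_K$ and $g\in G$. Dividing $w$ by $\zeta g$, we may assume that $\pi(w)=1$.

(2) Put $u_\gamma=(\gamma*w)/w$. Both $P$ and $\bar P$ are stable under $\gamma$, so $u_\gamma P=P$ and $u_\gamma\in\OK[G]^\times$. From $\bar w=w^{-1}$ we get $\bar u_\gamma=u_{c\gamma c}^{-1}$. Now $c\gamma c=\gamma\sigma$ with $\sigma\in\Omega_K$, and $u_{\gamma\sigma}=u_\gamma\cdot{}^\gamma\phi(\sigma)^2$. Therefore $u_\gamma\bar u_\gamma\in G$. Every character takes a positive real value on this element, so it is $1$. Lemma \ref{unitary} gives $u_\gamma\in\mu_KG$, and $\pi(u_\gamma)=1$ then gives $u_\gamma\in G^2$. Set $h(\gamma)=u_\gamma$. This is a cocycle, and $h|_K=\phi^2$ because $w\in V(\phi^2)$.

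(3) The element $w$ generates $\prod_i\bigl(R(\phi_i)R(\phi_i^{-1})^{-1}\bigr)^{n_i}$, so \eqref{val} follows from Corollary \ref{rules}(a). For \eqref{act}, apply $\chi$ to $\gamma*w=wh(\gamma)$ and note that $I_v(k)$ fixes the values of $\chi$.
\end{proof}

\begin{lemma}\label{coboundary}
Let $h:I_v(k)\to G$ be a cocycle. If there is $w\in\Zb_v[G]^\times$ with $\gamma*w=wh(\gamma)$ for all $\gamma\in I_v(k)$, then $h$ is a coboundary.
\end{lemma}

\begin{proof}
Projecting onto Sylow subgroups, we may assume that $G$ is an $\ell$-group. Both $h$ and the action on $G$ factor through a finite quotient of $I_v(k)$. It suffices to show that $h$ is a coboundary on a Sylow $\ell$-subgroup $J$ of this quotient. Inertia acts trivially on the residue field, so the reduction $\tilde w\in\overline{\F}_p[G]^\times$ satisfies ${}^\gamma\tilde w=\tilde wh(\gamma)$, where $\gamma$ now acts on $G$ alone.

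If $\ell\ne p$, then $J$ is cyclic, with generator $\gamma$ say. Every $\gamma$-invariant character $G\to\overline{\F}_p^\times$ is nonzero on $\tilde w$, and hence trivial on $h(\gamma)$. Thus $h(\gamma)={}^\gamma g/g$ for some $g\in G$, as required.

If $\ell=p$, let $J$ act on the set $G$ by $g\mapsto{}^\gamma g\,h(\gamma)^{-1}$. The coefficients of $\tilde w$ are constant on orbits, and their sum is nonzero because $\tilde w$ is a unit. As $J$ is a $p$-group, it must have a fixed point $g$. Then $h(\gamma)={}^\gamma g/g$ for all $\gamma\in J$.
\end{proof}

\begin{corollary}\label{central}
In Proposition \ref{descent}, suppose that the action on $G$ is trivial. Then $h$ is a tame homomorphism, and for $\chi$ of order prime to $p$ we have
\[ a_{v,k}(\chi h)\equiv\frac{1}{e_v(K/k)}\sum_i n_if(a_{v,K}(\chi\phi_i))\pmod{\Z}. \]
\end{corollary}

\begin{proof}
Let $\pi$ be the projection onto the Sylow $p$-subgroup $G_p$. Each $\pi\phi_i$ is unramified at $v$, so $\pi(w)\in\Zb_v[G_p]^\times$. By Lemma \ref{coboundary}, $\pi h$ is trivial on $I_v(k)$. Thus $h$ is tame. By \eqref{act} we may compute $a_{v,k}(\chi h)$ with $y=\chi(w)$, and \eqref{val} gives the formula.
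\end{proof}

\begin{prop}\label{inertia}
In Proposition \ref{descent}, suppose that $s=1$ and $n_1=1$, so that $P=R(\phi)$. If $e_v(K/k)>1$, then $\phi(I_v(K))$ has order at most $2$, and $h:I_v(k)\to G$ is a coboundary.
\end{prop}

\begin{proof}
Put $e=e_v(K/k)$, $C=\phi(I_v(K))$ and $n=|C|$. Suppose that $n\ge3$. As $a_{v,K}$ is injective, there is $\chi\in\widehat G$ of order prime to $p$ with $a_{v,K}(\chi\phi)=1/n$. The group $T=I_v(k)/I_v(K)$ has order $e$. Define
\[ \nu=\prod_{\delta\in T}\chi^\delta\in\widehat G,\qquad
z=\nu(w)^{-1}\prod_{\delta\in T}\chi^\delta(w)\in\Qb^\times. \]
By \eqref{act}, each $\gamma\in I_v(k)$ multiplies both $\nu(w)$ and $\prod_\delta\chi^\delta(w)$ by $\nu(h(\gamma))$. So $z$ lies in the inertia field over $k$, and $v_K(z)\in e\Z$.

A commutator of an element of $I_v(k)$ with an element of $I_v(K)$ lies in the wild inertia group of $K$, which $\phi$ kills. Hence $T$ acts trivially on $C$, and all the $\chi^\delta$ agree on $C$. Now \eqref{val} gives
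\[ v_K(z)=ef(1/n)-f(e/n)=-e(1-2/n)-f(e/n). \]
Since $|f(e/n)|\le1-2/n$ and $e>1$, this is negative. Since $f(e/n)<2e/n$, it is greater than $-e$. This contradicts $v_K(z)\in e\Z$.

Therefore $n\le2$, and $\phi$ agrees with $\phi^{-1}$ on $I_v(K)$. By Lemma \ref{local} we have $P_v=(\bar P)_v$, so $w\in\Zb_v[G]^\times$. Now apply Lemma \ref{coboundary}.
\end{proof}

\section{Obstructions to weak normal integral bases}\label{weak}

Let $L/K$ be tame and abelian, with projection $\phi:\Omega_K\to G$. It has a \emph{weak normal integral basis} (WNIB) if $\OL$ becomes free over the maximal order of $K[G]$. By \cite[Proposition 2.1]{GJ}, this means that for each $\chi\in\widehat G$ the $\cO_{K(\chi)}$-module spanned by $\chi(R(\phi))$ is free. Only one character at a time is now available, and we compensate by assuming that $L/k$ is abelian.

\begin{theorem}\label{nownib}
Let $k\subset K\subset L$ with $L/k$ abelian, $L/K$ tame, $k$ totally real, and $K$ totally real or CM. Suppose that there is a place $v$ with $e=e_v(K/k)\ge3$ for which one of the following holds:
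\begin{enumerate}
\item $e_v(L/K)$ has an odd prime factor $\ell$ with $[k(\zeta_{\ell e}):k]>2$; or
\item $4$ divides $e_v(L/K)$, and $\zeta_{2e}\notin k(\zeta_4)$.
\end{enumerate}
Then $L/K$ admits no WNIB.
\end{theorem}

\begin{proof}
(1) Suppose that the module spanned by $\chi(R(\phi))$ has a generator $\rho_\chi$ for each $\chi$. Put $n=\ell$ in case (a) and $n=4$ in case (b). Let $\delta\in\Omega_k$ act on $\zeta_{ne}$ by the exponent $a\in\Z$. We claim that
\begin{equation}\label{cong}
nf(ax)\equiv a\cdot nf(x)\pmod{ne}\qquad\text{for all }x\in\tfrac1n\Z/\Z.
\end{equation}
Choose $\chi$ of order prime to $p$ with $a_{v,K}(\chi\phi)=x$. The claim depends only on $a$ modulo $ne$, so we may assume that $a$ also describes the action of $\delta$ on $\mu_{K(\chi)}$.

The lattice $R(\phi)$ is stable under $\Omega_k$. Hence $\delta\rho_\chi$ and $c\rho_\chi$ are unit multiples of $\rho_{\chi^a}$ and $\rho_{\chi^{-1}}$. All these numbers lie in $k^{ab}$. Put $w=\rho_\chi/c\rho_\chi$. By Corollary \ref{rules}(a), $v_K(w)=f(x)$ and $v_K(\delta w)=f(ax)$. For $\sigma\in I_v(k)$ we have $\sigma\rho_\chi=u\rho_\chi$ with $u\in\cO_{K(\chi)}^\times$. So $\sigma w=\zeta w$, where $\zeta=u/cu$ is a root of unity because $K(\chi)$ is totally real or CM. Then $\sigma\delta w=\delta\sigma w=\zeta^a\delta w$. Thus $I_v(k)$ fixes $\delta w/w^a$, and $f(ax)-af(x)\in e\Z$. This proves \eqref{cong}.

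(2) In case (b), take $x=1/4$ and let $\delta$ fix $\zeta_4$. Then \eqref{cong} reads $-2\equiv-2a\pmod{4e}$, so $\delta$ fixes $\zeta_{2e}$. This contradicts (b).

(3) In case (a), for $y$ prime to $\ell$ let $b(y)$ be the odd integer in $(-\ell,\ell)$ congruent to $y$ modulo $\ell$. Since $\ell f(j/\ell)=b(2j)$, the congruence \eqref{cong} says that $b(ay)\equiv ab(y)\pmod{\ell e}$. Taking $y=1$, we see that we may assume $a=b(a)$. Replacing $\delta$ by $c\delta$ if necessary, we may also assume $a>0$.

Suppose that $a\ge3$, and let $y$ be the least positive odd integer with $ay>\ell$. Then $y<\ell$ and $ay\le\ell+2a<3\ell$. Hence $b(y)=y$ and $b(ay)=ay-2\ell$, which forces $e\mid2$, a contradiction. So every $\delta\in\Omega_k$ sends $\zeta_{\ell e}$ to $\zeta_{\ell e}^{\pm1}$, contrary to (a).
\end{proof}

\begin{corollary}\label{wnibQ}
Let $L/\Q$ be abelian and let $L/K$ be tame with a WNIB. Then every prime has ramification index at most $2$ in $K/\Q$ or in $L/K$.
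\end{corollary}

\begin{proof}
For $e\ge3$ we have $[\Q(\zeta_{\ell e}):\Q]>2$ and $\zeta_{2e}\notin\Q(\zeta_4)$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.2]{GJ} it is assumed that $K$ is totally real, that $e$ has an odd prime factor, and that $[K(\zeta_\ell):K]=\ell-1$; for $\ell=3$ it is further assumed that $\zeta_q\notin L(\zeta_{3^\infty})$ for some odd prime $q\mid e$. These assumptions imply (a). Neither occurrence of index $2$ can be excluded in Corollary \ref{wnibQ}. Indeed, $\Q(\zeta_7)/\Q(\zeta_7)^+$ has an NIB, and $\Q(\zeta_7)/\Q(\sqrt{-7})$ has a WNIB because $\Q(\sqrt{-7})$ and $\Q(\sqrt{-7},\zeta_3)$ have class number one.
\end{remark}

\section{Splitting theorems in arbitrary degree}\label{splitting}

\begin{theorem}\label{general}
Let $k\subset K\subset L$ with $K$ and $L$ Galois over $k$, where $k$ is totally real and $K$ is totally real or CM. Let $L/K$ be tame and abelian, and assume that complex conjugation on $L$ commutes with $G=\Gal(L/K)$. (This is automatic if $K$ is totally real or if $L/K$ is central over $k$.) Suppose that $L/K$ has an NIB, or merely that $\OL$ has a real structure.
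\begin{enumerate}
\item If $e_v(K/k)>1$, then $e_v(L/K)\le2$.
\item If $[L:K]$ is odd, then $G$ has a complement in $\Gal(L/k)$ that contains an inertia group above each prime of $k$ ramified in $K$.
\item If $L/K$ is central over $k$, then $L^{G[2]}/K/k$ is arithmetically split.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gal(K/k)$ act on $G$ by conjugation. The projection $\phi:\Omega_K\to G$ is equivariant, so Propositions \ref{descent} and \ref{inertia} apply to $R(\phi)\cong\OL$. They give (a), and a cocycle $h$. Since $h$ is trivial on $\Omega_L$, we may view it on $\Gal(L/k)$. It satisfies $h(g\gamma)=g^2h(\gamma)$ for $g\in G$. Let $\Delta$ be the subgroup on which $h$ is trivial.

If $|G|$ is odd, this identity shows that $\Delta$ is a complement of $G$. Let $J$ be an inertia group above a prime that ramifies in $K/k$. By Proposition \ref{inertia} there is $g\in G$ with $h(\gamma)={}^\gamma g^2/g^2$ for all $\gamma\in J$. Then $h(g\gamma g^{-1})=g^2h(\gamma)\,{}^\gamma g^{-2}=1$, so $gJg^{-1}\subset\Delta$. This proves (b).

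In case (c), $h$ is a homomorphism to $G^2$, and it already maps $G$ onto $G^2$, with kernel $G[2]$. Hence $\Delta G=\Gal(L/k)$ and $\Delta\cap G=G[2]$. So $L'=L^\Delta$ is linearly disjoint from $K$ over $k$, and $L'K=L^{G[2]}$. Coboundaries are now trivial, so by Proposition \ref{inertia} no prime ramifies in both $L'/k$ and $K/k$.
\end{proof}

\begin{remark}
The hypothesis on complex conjugation is needed. Let $K=\Q(\zeta_3,\sqrt{37})$ and
\[ \beta=(6+\sqrt{37})^3\sqrt{37}=5365+882\sqrt{37}=1+9m,\qquad m\in\OK. \]
The field $L=K(\beta^{1/3})=K(37^{1/3})$ is Galois over $\Q$. The number $(1+\beta^{1/3}+\beta^{2/3})/3$ is a root of $X^3-X^2-3mX-3m^2$. Its conjugates over $K$ form a basis of discriminant $\beta^2$, so they are an NIB of $L/K$. But $37$ has ramification index $2$ in $K/\Q$ and $3$ in $L/K$.
\end{remark}

\begin{remark}\label{nonCM}
The hypothesis that $K$ is totally real or CM is needed too, even for central extensions. Let $K_0=\Q(\sqrt{-7})$ and $G=\Gal(\Q(\zeta_7)/K_0)$. The ring $\cO_{K_0}[G]$ is the fibre product of the principal ideal domains $\cO_{K_0}$ and $\cO_{K_0}[\zeta_3]$ over $\cO_{K_0}/3=\F_9$. So $\Z[\zeta_7]$ is obtained by patching free modules along some $\xi\in\F_9^\times$. It becomes free over any field containing a unit congruent to $\xi$ modulo $3$.

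Now suppose that $y$ is an algebraic integer and $u$ is a unit with $y^2\equiv u\pmod3$. Choose an integer $B$ of $\Q(y,u)$ with $B\equiv y+u/y\pmod9$ and $B\equiv0\pmod7$. The roots of $X^2-BX+u$ are then units congruent to $y$ modulo $3$. Starting from $\xi^4=\pm1$, apply this twice, and let $K$ be the normal closure over $\Q$ of the resulting extension of $K_0$. Then $[K:\Q]$ is a power of $2$, and $K/K_0$ is unramified above $7$. By Corollary \ref{rules}(d), the central cubic extension $K(\zeta_7)/K$ has an NIB, although $7$ ramifies in both layers.
\end{remark}

For the rest of the paper, $k=\Q$ and $K$ is a totally real or CM Galois extension of $\Q$. Let $e_p$ be the ramification index of $p$ in $K$, and let $S$ be the set of primes with $e_p>1$. Write $\mathrm C(K,G)$ for the group of tame homomorphisms $\Omega_K\to G$ that are invariant under conjugation by $\Omega_\Q$. Its surjective elements describe the tame extensions of $K$ with group $G$ that are central over $\Q$.

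\begin{lemma}\label{components}
Let $\phi\in\mathrm C(K,G)$. For each prime $p$ there is a unique homomorphism $\phi_p:\Omega_\Q\to G$, factoring through $\Gal(\Q(\zeta_p)/\Q)$, such that
\[ a_{v,\Q}(\chi\phi_p)=a_{v,K}(\chi\phi)\qquad\text{for all $\chi\in\widehat G$ and all $v\mid p$.} \]
It satisfies $R(\phi_p)_v=R(\phi)_v^{e_p}$ for $v\mid p$.
\end{lemma}

\begin{proof}
Fix $v\mid p$. A Frobenius element of $\Omega_\Q$ at $v$ acts on the tame quotient of $I_v(K)$ as the $p$th power map. By invariance, $p-1$ kills $\phi(I_v(K))$. As $a_{v,\Q}$ identifies the character group of $\Gal(\Q(\zeta_p)/\Q)$ with $\frac1{p-1}\Z/\Z$, duality gives a unique $\phi_p$ satisfying the identity at $v$. On either side of the identity, replacing $v$ by $v\circ\gamma$ with $\gamma\in\Omega_\Q$ has the same effect as replacing $\chi$ by $\gamma\circ\chi$; on the right this uses invariance again. So the identity holds for all $v\mid p$. The last claim follows from Lemma \ref{local}, since $v_K=e_pv_\Q$.
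\end{proof}

\begin{definition}
For $\phi\in\mathrm C(K,G)$, put $\psi=\prod_{p\notin S}\phi_p$. The \emph{defect} of $\phi$ is $\eps(\phi)=\phi\cdot(\psi|_K)^{-1}$. The defect of a tame extension $L/K$, central over $\Q$, is that of the projection $\Omega_K\to\Gal(L/K)$.
\end{definition}

The defect is multiplicative in $\phi$ and compatible with homomorphisms of $G$.

\begin{lemma}\label{defect}
Let $\phi\in\mathrm C(K,G)$ and $\eps=\eps(\phi)$.
\begin{enumerate}
\item The $\OK[G]$-modules $R(\phi)$ and $R(\eps)$ are isomorphic.
\item We have $\eps=1$ if and only if $\phi$ extends to a tame homomorphism $\Omega_\Q\to G$ unramified at the primes of $S$.
\item For any tame abelian extension $L/K$, the tower $L/K/\Q$ is arithmetically split if and only if $L/K$ is central over $\Q$ with trivial defect.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\mid p$ with $p\notin S$, the maps $\phi$ and $\psi$ agree on $I_v(K)=I_v(\Q)$. So $\eps$ is unramified outside $S$, while $\psi$ is unramified at $S$. Corollary \ref{rules}(c),(d) gives $R(\phi)=R(\psi)R(\eps)$, and $R(\psi)$ is free. This proves (a). An extension as in (b) agrees with $\psi$ on all inertia groups, so it equals $\psi$ by Minkowski's theorem. This proves (b).

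For (c), if the defect is trivial, take for $L'$ the field cut out by $\psi$. Conversely, let $L=L'K$ be an arithmetical splitting and let $L''$ be the normal closure of $L'$. Then $L''$ is unramified at $S$, so $L''\cap K=\Q$ and $\Gal(L''K/K)\cong\Gal(L''/\Q)$. Under this isomorphism $L$ corresponds to $L'$. So $L'/\Q$ is abelian with group $\Gal(L/K)$, and it is tame because $L/K$ is. Hence $L/K$ is central, and (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi:\Omega_K\to G$ be the projection and $\eps$ its defect. The field $L^{G[2]}$ is cut out by $\phi^2$, so by Lemma \ref{defect}(c) the tower $L^{G[2]}/K/\Q$ is arithmetically split exactly when $\eps^2=1$. If $\OL$ has a real structure, this holds by Theorem \ref{general}(c). Conversely, if $\eps^2=1$, then $\overline{R(\eps)}=R(\eps)$, and $x\mapsto\bar x$ is a real structure on $R(\eps)\cong\OL$. This proves (a). If $|G|$ is odd, then $\eps^2=1$ means $\eps=1$, in which case $\OL\cong R(1)=\OK[G]$. This proves (b).
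\end{proof}

\begin{remark}
By Lemma \ref{defect}(c), centrality is necessary for arithmetical splitting. Thus a tame abelian extension of $K$ of odd degree is arithmetically split over $\Q$ if and only if it is central and has an NIB.

When $L/\Q$ is abelian, the defect is easy to read off. For a Dirichlet character $\lambda$ of $L$, let $\lambda_S$ be the product of its components at the primes of $S$. Then the characters $\chi\eps$ are the restrictions $\lambda_S|_K$. So $\eps^2=1$ says that every $\lambda_S^2$ is a Dirichlet character of $K$.
\end{remark}

It remains to decide when there is an NIB, given that $\eps^2=1$. Let $G_2$ be the Sylow $2$-subgroup of $G$, and let $g_1,\dots,g_t$ be a basis of $H=\eps(\Omega_K)\subset G[2]$. The $g_i$-component of $\eps$ cuts out a tame quadratic extension of $K$. Choose in it an algebraic integer $\beta_i$ of trace $1$. The extension is then $K(\sqrt{d_i})$, where $d_i=(2\beta_i-1)^2\equiv1\pmod4$. For $U\subset\{1,\dots,t\}$, define an ideal $\fraka_U$ of $\OK$ by
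\[ \Bigl(\prod_{i\in U}d_i\Bigr)\OK=\fraka_U^2\cdot(\text{a squarefree integral ideal}). \]
For $\chi\in\widehat{G_2}$ put $U(\chi)=\{i:\chi(g_i)=-1\}$.

\begin{theorem}\label{criterion}
Let $L/K$ be tame and central over $\Q$, of any degree, with defect $\eps$. Then $L/K$ has an NIB if and only if
\begin{enumerate}
\item $\eps^2=1$, that is, $L^{G[2]}/K/\Q$ is arithmetically split; and
\item there is $x\in\OK[G_2]$ such that $\chi(x)$ generates $\fraka_{U(\chi)}\cO_{K(\chi)}$ for every $\chi\in\widehat{G_2}$.
\end{enumerate}
If $G$ has no element of order $4$, then {\rm(b)} may be replaced by
\begin{enumerate}
\item[(b$'$)] for every nonempty $T\subset\{1,\dots,t\}$, the ideal
$\frakb_T=\prod_{U\subset T}\fraka_U^{(-1)^{|T|-|U|}}$
is trivial in the ray class group of $K$ modulo $2^{|T|}\OK$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Condition (a) is necessary by Theorem \ref{main}, so we assume it. By Lemma \ref{defect}(a), we must decide whether $R(\eps)$ is free. Apply Corollary \ref{rules}(b) to the inclusion of, and the projection onto, a direct factor of $G$ containing $H$. It shows that we may replace $G$ by any such factor. So we may assume that $G=G_2$, and for the last assertion that $G=H$.

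(2) The element $r_0=\prod_i(\beta_i+(1-\beta_i)g_i)$ lies in $R(\eps)$, and $\chi(r_0)^2=\prod_{i\in U(\chi)}d_i$. Therefore, for all $v$ and $\chi$,
\begin{equation}\label{rzero}
v_K(\chi(r_0))=v_K(\fraka_{U(\chi)})+\{a_{v,K}(\chi\eps)\}.
\end{equation}
If $r$ generates $R(\eps)$, then $x=r_0/r$ satisfies (b), by Corollary \ref{rules}(a).

Conversely, given $x$ as in (b), put $r=r_0/x\in V(\eps)$. For $v\nmid2$, the characters identify $\Zb_v[G]$ with a product of copies of $\Zb_v$, and \eqref{rzero} shows that $r$ generates $R(\eps)_v$. For $v\mid2$, the ring $\Zb_v[G]$ is local, and $r_0$ and $x$ have unit augmentation. So $r$ is a unit of $\Zb_v[G]=R(\eps)_v$. Hence $R(\eps)=r\OK[G]$.

(3) Now let $G=H$. Put $A=\OK\otimes\Z_{(2)}$ and $y_T=\prod_{i\in T}(1-g_i)$. The $y_T$ form an $A$-basis of $A[H]$, and $y_Ty_{T'}=2^{|T\cap T'|}y_{T\cup T'}$. For $T\ne\emptyset$ the set $1+Ay_T$ is a group. Removing the coefficients in order of increasing $|T|$, we see that every $x\in A[H]$ of augmentation $1$ can be written as
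\[ x=\prod_{T\ne\emptyset}(1+b_Ty_T)\quad(b_T\in A),\qquad\text{whence}\qquad
\chi(x)=\prod_{\emptyset\ne T\subset U(\chi)}(1+2^{|T|}b_T). \]
In (b) we may assume that $x$ has augmentation $1$, as $\fraka_\emptyset=\OK$. By M\"obius inversion, the conditions on the $\chi(x)$ say precisely that $1+2^{|T|}b_T$ generates $\frakb_T$ for every $T\ne\emptyset$. Finally, an element of $A[H]$ whose character values are integral lies in $\OK[H]$. So (b) and (b$'$) are equivalent.
\end{proof}

Step (2) follows the pattern of the known criteria for Kummer extensions \cite{Gom,DR}. The point of the theorem is that every central extension, Kummer or not, reduces to these quadratic data. The next three remarks show that its conditions cannot be simplified in the most obvious ways.

\begin{remark}
The subgroup $G[2]$ is optimal for every $G$. Let $t$ be its rank and let $p_1,\dots,p_t\ge5$ be distinct primes. Let $K$ be the compositum of the fields $\Q(\zeta_{p_i})^+$ and put $M=\Q(\zeta_{p_1\cdots p_t})$. Then $\zeta_{p_1}\cdots\zeta_{p_t}$ generates an NIB of $M/K$. Choose an isomorphism $\eps:\Gal(M/K)\to G[2]$, and a tame surjection $\psi:\Omega_\Q\to G$ unramified at the $p_i$. The map $\psi|_K\cdot\eps$ is surjective, as one sees on inertia groups, and its defect is $\eps$. It cuts out an absolutely abelian field $L$, and $L/K$ has an NIB by Lemma \ref{defect}(a). For a subgroup $G'$ of $G$, the tower $L^{G'}/K/\Q$ is arithmetically split only if $G'\supset G[2]$.
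\end{remark}

\begin{remark}
Condition (b) is not determined by ramification, as the classical biquadratic case already shows (compare \cite{SW}). Let $p,q\equiv1\pmod4$ be distinct primes, $K=\Q(\sqrt{pq})$ and $L=K(\sqrt p)$. With $d_1=p$, the ideal $\frakb_{\{1\}}$ is the prime $\frakp$ above $p$. If $\alpha$ generates $\frakp$, then so does $\alpha^3/p\equiv1\pmod2$. So $L/K$ has an NIB exactly when $\frakp$ is principal, that is, when the fundamental unit of $K$ has norm $+1$. For $p=5$ this fails if $q=29$, since $12^2-145=-1$. It holds if $q=101$, since $45^2-4\cdot505=5$. The two towers have matching decomposition and inertia groups at $2$ and at the ramified primes.
\end{remark}

\begin{remark}\label{minusfive}
Condition (b) depends on $G$, and not only on the field cut out by $\eps$. Let $K=\Q(\sqrt{-5})$, $t=1$ and $d_1=5$, so that $\fraka_{\{1\}}=(\sqrt{-5})$. Neither generator of this ideal is congruent to $1$ modulo $2$. So (b$'$) fails, and $K(\sqrt5)/K$ has no NIB. But let $G=\langle g\rangle$ have order $4$, with $g_1=g^2$. Then
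\[ x=3-2g^2+\sqrt{-5}\,(g-g^3) \]
has character values $1$, $1$ and $\sqrt5(\sqrt5\pm2)$, so (b) holds. Multiplying $\eps$ by a quartic character of conductor $13$, we obtain a cyclic quartic extension of $K$ that has an NIB and is not arithmetically split.
\end{remark}

\section{The order of the Galois module class}\label{order}

We keep the assumptions on $K$ and the notation $e_p$, $S$ and $\phi_p$. Let $L/K$ be tame and central over $\Q$, with projection $\phi:\Omega_K\to G$. Let $\Sigma$ be the set of rational primes lying below the primes that ramify in $L/K$. Put
\[ E=\operatorname{lcm}\{e_p:p\in\Sigma\},\qquad
\eta=\phi^E\prod_{p\in\Sigma}(\phi_p|_K)^{-E/e_p}. \]
By \eqref{restrict} and Lemma \ref{components}, $\eta$ is everywhere unramified. Let $m$ be its order.

\begin{theorem}\label{exact-order}
If $[L:K]$ is odd, then $[\OL]$ has order exactly $Em$ in $\Pic(\OK[G])$. More generally, suppose that $e_v(L/K)\ne2$ for all $v$ above $S$. Then the order is $Em$ if $m$ is odd, and it is $Em$ or $Em/2$ if $m$ is even.
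\end{theorem}

\begin{proof}
(1) The lattice $R(\phi)^E\prod_{p\in\Sigma}(\OK R(\phi_p))^{-E/e_p}$ spans $V(\eta)$. By Lemma \ref{components} it generates $\Zb_v[G]$ at every $v$, so it equals $R(\eta)$. As the $R(\phi_p)$ are free, $[\OL]^E=[R(\eta)]$. By Corollary \ref{rules}(c), $R(\eta)^m=\OK[G]$. Thus the order $N$ of $[\OL]$ divides $Em$.

(2) Apply Corollary \ref{central} to the free lattice $R(\phi)^N$. We obtain a tame homomorphism $h:\Omega_\Q\to G$ with $h|_K=\phi^{2N}$ and
\begin{equation}\label{hN}
a_{v,\Q}(\chi h)\equiv\frac N{e_p}f(a_{v,K}(\chi\phi))\pmod{\Z}
\end{equation}
for all $\chi$ of order prime to $p$. Let $p\in\Sigma\cap S$. Then $n=e_v(L/K)\ge3$. Choose such a $\chi$ with $a_{v,K}(\chi\phi)=1/n$, and compare \eqref{hN} for $\chi$ and $\chi^2$. Since $2f(1/n)-f(2/n)=-1$, we find that $e_p\mid N$. Hence $E\mid N$.

(3) As $f(x)\equiv2x\pmod{\Z}$, it now follows from \eqref{hN} that $h$ and $\prod_{p\in\Sigma}\phi_p^{2N/e_p}$ agree on all inertia groups. By Minkowski's theorem they are equal. Restricting to $\Omega_K$ gives $\eta^{2N/E}=1$. So $N/E$ divides $m$, and $m$ divides $2N/E$.
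\end{proof}

\begin{remark}
The two extensions in Remark \ref{minusfive} have $E=1$ and $m=2$, and show that both values occur for even $m$. If $K\subset L\subset\Q(\zeta_p)$ and $[L:K]\ge3$, then $\eta=1$ and the order is $[K:\Q]$. The case of prime conductor has a long history (see \cite{Bri87,Bri94,Cou,Gre}), and we mention it only as an illustration.
\end{remark}

Brinkhuis \cite{Bri92} showed that tame abelian extensions of odd degree of a totally real field are determined by their ramification together with their Galois module structure. For central extensions we can say what the module structure alone determines.

\begin{theorem}\label{iso}
Suppose that $|G|$ is odd and that $e_p\ne2$ for all $p$; the latter holds if $[K:\Q]$ is odd. Then for $\phi,\phi'\in\mathrm C(K,G)$ we have $R(\phi)\cong R(\phi')$ if and only if $\eps(\phi)=\eps(\phi')$.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{defect}(a). Conversely, suppose that $R(\phi)R(\phi')^{-1}$ is free, and let $h$ be the tame homomorphism given by Corollary \ref{central}. Let $v$ lie above $p\in S$. On the characters of order prime to $p$, the function
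\[ D(\chi)=f(a_{v,K}(\chi\phi))-f(a_{v,K}(\chi\phi')) \]
is additive modulo $e_p\Z$. Since $f(x)+f(y)-f(x+y)\in\{0,\pm1\}$, the number $D(\chi)+D(\chi')-D(\chi\chi')$ has absolute value at most $2<e_p$. It therefore vanishes. So $D$ is a homomorphism from a finite group to $\Q$, and $D=0$. Hence $h$ is unramified at $S$. As $h$ extends $(\phi/\phi')^2$, Lemma \ref{defect}(b) gives $\eps(\phi)^2=\eps(\phi')^2$, and the result follows because $|G|$ is odd.
\end{proof}

\begin{remark}
The condition $e_p\ne2$ is needed. Let $\phi$ describe $\Q(\zeta_7)/\Q(\sqrt{-7})$. Then $\phi$ and $\phi^{-1}$ are their own defects, and both have classes of order $2$ by Theorem \ref{exact-order}. The Picard group is a quotient of $\F_9^\times$ (see Remark \ref{nonCM}), so the two classes coincide.
\end{remark}

\end{document}
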